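\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{\textbf{ON GENERIC SINGULARITIES OF MIN-MAX HYPERSURFACES WITHOUT CURVATURE ASSUMPTIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent On any closed manifold of dimension $8$ or higher, we find a dense set of metrics admitting a minimal hypersurface that has no singularity with a regular tangent cone, and that has at every point a tangent cone which minimises area on at least one side. No curvature assumption is made. In dimensions $9$, $10$ and $11$ we also show that metrics with a smooth closed embedded minimal hypersurface are dense outside a restricted class, in which every least area hypersurface is stable and, generically, has a tangent cone with singular link. We do not rule out this class.
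\end{abstract}

\tableofcontents

\section{Introduction}

Min-max theory gives every closed Riemannian manifold of dimension $n+1\geq 8$ an embedded minimal hypersurface, whose singular set may have dimension up to $n-7$. One expects a generic metric to admit a smooth one. Above dimension $8$, the generic existence results known to us for min-max hypersurfaces assume positive Ricci curvature. That assumption makes the hypersurface unstable, which forces it to minimise area near its singularities. In general the hypersurface may be stable, with the descent of area taking place at a singular point. We show that generically this cannot happen at two kinds of singularity:

\begin{thm}\label{t1}
Let $N$ be a closed manifold of dimension $n+1\geq 8$. For a $C^\infty$-dense set of metrics on $N$ there is a closed embedded minimal hypersurface, smooth away from a closed set of Hausdorff dimension at most $n-7$, such that:
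\begin{enumerate}
\item[(i)] no singular point has a regular tangent cone;
\item[(ii)] every point has a tangent cone which is area-minimising on at least one side.
\end{enumerate}
\end{thm}

Part (i) removes the curvature assumption from the minimal case of \cite[Theorem 2]{BMS}. Part (ii) concerns arbitrary singularities, isolated or not. In the dimensions where minimisers are known to be generically smooth we obtain more:

\begin{thm}\label{t2}
Let $8\leq n+1\leq 11$ and $H_n(N;\mathbb{Z}_2)=0$, and let $\cG$ be the set of metrics admitting a smooth closed embedded minimal hypersurface. A metric lies in $\overline{\cG}$ if it admits two disjoint minimal hypersurfaces, or an unstable minimal hypersurface of least area; these may be singular. For a generic metric outside $\overline{\cG}$, every least area minimal hypersurface has a tangent cone which has singular link and is area-minimising on one side.
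\end{thm}

\begin{rem}\label{r1}
These results fall short of generic smoothness in dimensions $9$, $10$ and $11$: we do not show that the complement of $\overline{\cG}$ is empty. In dimension $8$ it is, since all links are smooth, which recovers the density statement of \cite{LW1}. We also do not treat non-zero constant mean curvature.
\end{rem}

The closest earlier results are the following:
\begin{itemize}
\item Area-minimising hypersurfaces are generically smooth in dimension $8$ by \cite{HS,Smale}, in dimensions $9$ and $10$ by \cite{CMS}, and in dimension $11$ by \cite{CMSW}.
\item Under positive Ricci curvature, generic existence in dimension $8$ is due to \cite{CLS}, and to \cite{BMS} for constant mean curvature. The paper \cite{CLS} also bounds the number of non-minimising singular points, for every metric.
\item In dimension $8$ the curvature assumption was removed in \cite{LW1,LW2}, using the deformation theory of \cite{Wang}. Non-persistence of strongly isolated singularities in higher dimensions is studied in \cite{CLW}.
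\item Under positive Ricci curvature, generic existence in dimensions $9$, $10$ and $11$ was recently proved in \cite{CGSST}.
\end{itemize}

Both theorems follow from a description of what obstructs minimality near the singular set. Let $\cT$ be the set of metrics admitting a minimal hypersurface which minimises area in a neighbourhood of its singular set, and let $\cU$ be the complement of $\overline{\cT}$.

\begin{thm}\label{t3}
Let $n+1\geq 8$ and $H_n(N;\mathbb{Z}_2)=0$. For every $g\in\cU$, any two minimal hypersurfaces intersect, the min-max width equals their least area, and those of least area are stable. For $g$ in a residual subset of $\cU$, every least area minimal hypersurface $M$ has the following properties:
\begin{enumerate}
\item[(a)] Every point has a tangent cone which is area-minimising on one side.
\item[(b)] If $p$ has a regular tangent cone, then in every sufficiently small ball about $p$ there are arbitrarily small surgeries after which $M$ minimises area near its singular set in that ball.
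\item[(c)] Some singular point has no regular tangent cone.
\end{enumerate}
\end{thm}

\subsection{Notation}

\begin{itemize}
\item $N$ is closed and connected, of dimension $n+1\geq 8$. Metrics are smooth and carry the $C^\infty$ topology. Until the proof of Theorem \ref{t1} we assume $H_n(N;\mathbb{Z}_2)=0$.

\item A \emph{minimal hypersurface} $M$ is connected, smooth, embedded, of finite area and stationary as a varifold, and $\Sing(M)=\overline{M}\setminus M$ has dimension at most $n-7$. All regular points are included in $M$. Intersection and disjointness refer to closures. We write $M=\partial^*E$, where $E$ is either side of $M$, and $\Theta_M(p)$ for the density. Stability refers to variations compactly supported in $M$.

\item For a Caccioppoli set $F$, $\partial F$ denotes the closure of $\partial^*F$. On every open set,
\begin{equation}\label{sub}
\Per(F\cap G)+\Per(F\cup G)\leq \Per(F)+\Per(G).
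\end{equation}

\item $E$ \emph{minimises in} $U$ if $\Per(E)\leq\Per(F)$ whenever $F\Delta E\subset\subset U$. It \emph{minimises away from} $p$ if for each $s>0$ there is $v>0$ such that the same holds whenever $F\Delta E\subset N\setminus B_s(p)$ and $\Vol(F\Delta E)\leq v$.

\item A tangent cone is \emph{regular} if it has multiplicity one and is singular exactly at the origin. A cone $\partial K$ is \emph{area-minimising on one side} if $K$ minimises perimeter among its compact modifications that are subsets of $K$, or among those that are supersets.

\item A \emph{path} is an $L^1$-continuous family of Caccioppoli sets, and its \emph{height} is the supremum of their perimeters.

\item $E$ has an \emph{inner descent in} an open set $B$ if there is $\delta>0$ with the following property. For every $\varepsilon>0$, some path of height at most $\Per(E)+\varepsilon$, consisting of subsets of $E$ that agree with $E$ outside $B$, joins $E$ to a set of perimeter at most $\Per(E)-\delta$. An \emph{outer descent} is an inner descent of $N\setminus E$.
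\end{itemize}

\subsection{Min-max and regularity theory}

We use the following known results.

\begin{enumerate}
\item[(T1)] The \emph{width} $W(g)>0$ is the infimum of the heights of paths from $\emptyset$ to $N$. It equals $\sum m_i\mathcal{H}^n(M_i)$ for some minimal hypersurfaces $M_i$ and positive integers $m_i$ (\cite{Pitts,SS}; see \cite[Appendix A]{CGSST} for this definition of $W$).

\item[(T2)] Given $\Lambda,\varepsilon>0$ there is $\delta>0$ such that any $F_0,F_1$ with perimeters at most $\Lambda$ and $\Vol(F_0\Delta F_1)\leq\delta$ are joined, through sets between $F_0\cap F_1$ and $F_0\cup F_1$, by a path of height at most $\max_i\Per(F_i)+\varepsilon$. For nested sets this is \cite[Lemma 1.12]{CLS}. In general one passes through whichever of $F_0\cap F_1$ and $F_0\cup F_1$ has smaller perimeter, using \eqref{sub}.

Rescaling into a flat torus gives a local version for small $r$. If $F_0\Delta F_1\subset B_{8r}$ has volume at most $\delta r^{n+1}$ and $\Per(F_i;B_{16r})\leq\Lambda r^n$, then the excess height is at most $\varepsilon r^n$.

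\item[(T3)] By \cite{Ilm}, if the supports of two stationary integral $n$-varifolds meet in an open set, their intersection there is not $\mathcal{H}^{n-2}$-null. A stationary integral $n$-varifold with connected support and $\mathcal{H}^{n-2}$-null singular set has connected regular part. Tangent cones of a stable minimal hypersurface have multiplicity one.

\item[(T4)] By \cite{SS}, stable minimal hypersurfaces with locally bounded area, for converging metrics, subconverge as varifolds to a sum of stable minimal hypersurfaces with integer multiplicities. The convergence is smooth away from the singular set of the limit.

\item[(T5)] By \cite{Simon}, a regular tangent cone is unique, and near its vertex the hypersurface is a graph over it whose scale-invariant $C^k$ norms tend to zero.

\item[(T6)] By \cite{Fort}, an upper semicontinuous map from a Baire space to the non-empty compact subsets of a metric space is continuous on a residual set.
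\end{enumerate}

We also use unique continuation and Hopf's lemma. These imply that two smooth minimal hypersurfaces through a point either coincide near it or cross transversally arbitrarily close to it.

\subsection{Strategy}

The argument has three steps.

\begin{enumerate}
\item \textbf{Least area hypersurfaces.} In $\cU$ there are no local minimisers of perimeter. Every minimal hypersurface therefore lies on an almost optimal path, and the width is the least area. Similar dichotomies appear in \cite{MR,Song,LW1}.

\item \textbf{Persistence.} At a generic metric, every singular point persists under every perturbation with almost the same density. Tracking densities under perturbation is an idea from \cite{LW1,LW2}. It makes the perturbed hypersurface almost conical at all small scales.

\item \textbf{Exchange.} We compare $E$ with the perturbed set $E_j$ through $E\cap E_j$ and $E\cup E_j$, and round off the creases, as in the classical argument of \cite{MY}. Neither set is a minimiser. However, at a point whose tangent cones minimise on neither side, we construct a path through all scales which shows that rounding gains at most $C\rho^n$. Here $\rho$ is the scale at which $E$ and $E_j$ separate. For two different cones, rounding at scale $R\rho$ gains at least $cR^{n-2}\rho^n$, which is a contradiction. At a regular cone the same exchange is made after a cut-off in a smooth annulus.
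\end{enumerate}

Using a descent in one region to force minimality in another goes back to \cite{Pitts}, and is central to \cite{CLS,BMS,CGSST}. The new ingredient is the multi-scale estimate in Step 3, which needs no analysis of Jacobi fields near the singular set of a link.

\subsection{Structure and remarks}

\begin{itemize}
\item Section \ref{s2} describes the surgery procedure.
\item Section \ref{s3} studies descents and least area hypersurfaces.
\item Section \ref{s4} establishes persistence and fixes the perturbation.
\item Section \ref{s5} treats regular tangent cones.
\item Section \ref{s6} constructs the paths at non-minimising singularities.
\item Section \ref{s7} proves the three theorems.
\end{itemize}

\begin{rem}
The paths of Section \ref{s6} need a drop in area comparable to $r^n$ at every small scale $r$, and Section \ref{s5} needs a smooth link. At a one-sided minimising cone with singular link we have neither. This is the case left open in Remark \ref{r1}.
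\end{rem}

\section{Surgery procedure}\label{s2}

The following gluing is the one used in \cite{Smale,CLS,BMS}.

\begin{prop}\label{glue}
Let $M$ be $g$-minimal and let $B=B_r(p)$ be a small ball with $\overline{B}\cap\Sing(M)\subset\{p\}$. Suppose that $g_k\to g$, that $g_k=g$ outside $B_{r/4}(p)$, and that $M_k\subset B$ are $g_k$-minimal and converge to $M\cap B$ as varifolds. Then for large $k$ there are metrics $\tilde g_k\to g$ and $\tilde g_k$-minimal hypersurfaces $\tilde M_k$ such that $(\tilde g_k,\tilde M_k)$ agrees with $(g,M)$ outside $B$ and with $(g_k,M_k)$ in $B_{r/2}(p)$.
\end{prop}

\begin{proof}
By Allard's theorem, on compact subsets of $B\setminus\overline{B}_{r/2}(p)$ the hypersurface $M_k$ is a graph over $M$ converging smoothly to zero. Multiplying the graph function by a cut-off defines $\tilde M_k$. Its mean curvature $H_k$ is supported in a fixed compact part of the annulus and tends to zero smoothly.

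Choose $f_k\to0$, supported in the annulus, with $\partial_\nu f_k=-H_k/n$ on $\tilde M_k$. In the metric $e^{2f_k}g_k$ the mean curvature is $e^{-f_k}(H_k+n\partial_\nu f_k)=0$.
\end{proof}

We call these \emph{arbitrarily small surgeries in} $B$. The area in $B$ changes by $o(1)$.

\begin{prop}\label{known}
\begin{enumerate}
\item[(a)] If $E$ minimises near a point with a regular tangent cone, then in every small ball about that point there are arbitrarily small surgeries after which the hypersurface is smooth in the ball.
\item[(b)] If $n+1\leq11$, then $\overline{\cT}=\overline{\cG}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is \cite{HS}, in the form of \cite[Proposition 4.1]{CLS}. It also gives (b) when $n+1=8$.

For $9\leq n+1\leq 11$ we repeat the reduction of \cite{CGSST}. By \cite{CMS,CMSW} and \cite[Theorem B.2]{CGSST}, every smooth closed oriented null-homologous $(n-1)$-dimensional submanifold of $N$ is a smooth limit of boundaries all of whose mass minimisers are smooth.

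Let $E$ minimise in $U\supset\Sing(M)$. Choose smooth domains $\Sing(M)\subset D\subset\subset D'\subset\subset U$ with boundaries transverse to $M$ and with $\mathcal{H}^n(M\cap D')$ very small. By monotonicity and the isoperimetric inequality, a mass minimiser with the boundary of $M\cap D'$ differs from $M\cap D'$ by the boundary of a current supported in $U$. Perimeter minimisers minimise mass, so $M\cap D'$ is itself a minimiser.

It follows that $M\cap D$ is the only minimiser with its boundary. Indeed, any other would extend by $M\cap(D'\setminus D)$ to a minimiser, to which unique continuation applies. The smooth minimisers with perturbed boundaries therefore converge to $M\cap D$, and we glue them to $M$ in a collar as in Proposition \ref{glue}. Thus $\cT\subset\overline{\cG}$, and $\cG\subset\cT$ is trivial.
\end{proof}

\section{Descents and least area hypersurfaces}\label{s3}

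\subsection{Minimising on one side}

In this subsection $M=\partial^*E$ is $g$-minimal. The set $B$ is either $N$, or a small ball about a point with a regular tangent cone, so that $M\cap B$ is connected. We let $g'$ be a metric which equals $g$ near $\Sing(M)$, and for which the mean curvature vector of $M$ vanishes or points into $E$.

\begin{lem}\label{mp}
Let $Z\subset E$. Suppose that every point of $\overline{M}\cap B$ has a neighbourhood in which $Z$ minimises $\Per_{g'}$ among subsets of $E$. Then either $\partial Z\cap\overline{M}\cap B=\emptyset$, or $M\cap B$ is $g'$-minimal and contained in $\partial^*Z$.
\end{lem}

\begin{proof}
Near a point of $M\cap\partial Z\cap B$ the obstacle is smooth. The strong maximum principle (see \cite{SW}) shows that $\partial Z$ and $M$ coincide there and that $M$ is $g'$-minimal there. Since $M\cap B$ is connected, one such point gives the second alternative.

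Otherwise $\partial Z\cap\overline{M}\cap B\subset\Sing(M)$. Comparison with $Z\setminus B_r(x)$ gives $\Per(Z;B_r(x))\leq Cr^n$ near this set. So $\partial^*Z$, which is stationary off $\Sing(M)$, is stationary across it. By (T3) the intersection is empty.
\end{proof}

\begin{lem}\label{trap}
Let $\mathcal{A}$ consist of the subsets of $E$ that agree with $E$ outside $B$. Let $F_0\in\mathcal{A}$ and $c>\Per_{g'}(F_0)$. Let $\mathcal{S}$ consist of the sets joined to $F_0$ by a path in $\mathcal{A}$ of $g'$-height less than $c$. Then $\Per_{g'}$ attains its minimum over $\mathcal{S}$ at some $Z$.

If $\Per_{g'}(Z)<\Per_{g'}(E)$, or if $M\cap B$ is not $g'$-minimal, then $Z$ minimises in a neighbourhood of each compact subset of $\partial Z\cap B$, and $\partial^*Z\cap B$ is stable.
\end{lem}

\begin{proof}
The infimum is less than $c$. By (T2), the $L^1$ limit $Z$ of a minimising sequence lies in $\mathcal{S}$. Again by (T2), so does every $F\in\mathcal{A}$ which is close to $Z$ in $L^1$ and has no larger perimeter. Hence $Z$ minimises among the members of $\mathcal{A}$ within a fixed $L^1$ distance.

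Either hypothesis excludes the second alternative of Lemma \ref{mp}. So a thin neighbourhood of a compact subset of $\partial Z\cap B$ lies in $E\cap B$ and has small volume, and there $Z$ is unconstrained.
\end{proof}

When $B=N$ and $\partial Z\neq\emptyset$, each component of $\partial Z$ shows that $g'\in\cT$.

\begin{lem}\label{nodesc}
Suppose that $E$ has no inner descent in $B$, and let $D\subset\subset B$ be a small ball centred on $M$ and away from $\Sing(M)$. Then there are metrics $g_k\to g$, equal to $g$ outside $D$, and sets $Z_k$ such that:
\begin{itemize}
\item $Z_k$ minimises $\Per_{g_k}$ near each compact subset of $\partial Z_k\cap B$;
\item $\partial^*Z_k\cap B\to M\cap B$ as varifolds.
\end{itemize}
\end{lem}

\begin{proof}
Let $d$ be the signed distance to $M$, positive in $E$, and let $\psi\geq0$ be smooth and positive exactly in $D$. Fix a small $s>0$ and put
\[
g_k=\big(1+\psi(sd^2-d/k)\big)^{2/n}g .
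\]
The mean curvature vector of $M$ in $g_k$ points into $E$ on $M\cap D$ and vanishes elsewhere. Apply Lemma \ref{trap} with $F_0=E$ and $c=\Per_g(E)+1/k$ to obtain $\mathcal{S}_k$ and $Z_k$.

Every $F\in\mathcal{S}_k$ satisfies
\[
\Per_g(F)+s\int_{\partial^*F}\psi d^2\leq\Per_g(E)+C/k .
\]
As there is no inner descent, the integral tends to zero uniformly over $\mathcal{S}_k$. By the relative isoperimetric inequality, each ball $D_0\subset\subset D\cap E$ is then almost filled or almost missed by each $F\in\mathcal{S}_k$. Since $\mathcal{S}_k$ is path connected and contains $E$, it is almost filled. Hence $Z_k\to E$ in $D$.

By (T4), $\partial^*Z_k\cap B$ subconverges to a sum of hypersurfaces which are minimal for $(1+s\psi d^2)^{2/n}g$. The limit contains $M\cap D$. Since $M$ is also minimal for this metric, the limit contains $M\cap B$ by unique continuation. Its mass is at most $\mathcal{H}^n(M\cap B)$, so it equals $M\cap B$. Finally let $s\to0$ and take a diagonal sequence.
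\end{proof}

\subsection{The width}

\begin{prop}\label{struct}
Let $g\in\cU$ and let $M=\partial^*E$ be a minimal hypersurface.
\begin{enumerate}
\item[(a)] $M$ meets every other minimal hypersurface.
\item[(b)] If $F\subset E$ and $\Per(F)<\Per(E)$, then $F$ is joined to $\emptyset$ by a path of height less than $\Per(E)$. Likewise, supersets of smaller perimeter are joined to $N$.
\item[(c)] $W(g)$ is the least area of a minimal hypersurface, and this least area is attained.
\item[(d)] Suppose that $M$ has least area, and that $E$ has inner and outer descents in an open set $B$. Then there is $v>0$ such that $\Per(E)\leq\Per(F)$ whenever $F\Delta E\subset\subset N\setminus\overline{B}$ and $\Vol(F\Delta E)\leq v$.
\item[(e)] Least area hypersurfaces are stable.
\item[(f)] If $g_j\to g$ and $M_j=\partial^*E_j$ has least area for $g_j$, then a subsequence converges, as varifolds and in $L^1$, to a least area hypersurface for $g$.
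\end{enumerate}
\end{prop}

\begin{proof}
(a) Otherwise we may choose sides so that $\overline{E'}\subset E$ for another minimal hypersurface $\partial^*E'$. Perturb $g$ conformally near a regular point of each, so that there the mean curvature vectors point into $E\setminus\overline{E'}$. Minimise perimeter among sets between $E'$ and $E$. By Lemma \ref{mp}, applied to $E$ and to $N\setminus E'$, the minimiser has boundary disjoint from both obstacles. The perturbed metric therefore lies in $\cT$, which contradicts $g\in\cU$.

(b) Apply Lemma \ref{trap} with $B=N$, $g'=g$, $F_0=F$ and $c=\Per(E)$. Since $g\notin\cT$, we have $Z=\emptyset$.

(c) By Lemma \ref{nodesc} and the definition of $\cU$, the set $E$ has inner and outer descents in $N$. Together with (b) this gives $W(g)\leq\Per(E)$. Equality for some $M$ follows from (T1).

(d) Let $\delta$ be a drop valid for both descents. Choose $v$ from (T2) with $\varepsilon=\delta/2$, and suppose that $\Per(F)<\Per(E)=W(g)$. The descents give a path from some $E^-\subset E$ to some $E^+\supset E$ which changes $E$ only in $B$. We may take it to have $\Per(E^\pm)\leq W(g)-\delta$ and height less than $W(g)+(\Per(E)-\Per(F))$.

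Start at $E^-$ and change $E$ into $F$ outside $\overline{B}$. Next follow the path in $B$, and then change $F$ back into $E$. The changes have disjoint supports, so their effects on perimeter add, and the height is less than $W(g)$. By (b) the path extends to $\emptyset$ and to $N$ with height less than $W(g)$, which is impossible.

(e) If $M$ were unstable, the first eigenfunction of a compact subdomain of $M$ would give both descents in an open set whose closure misses $\Sing(M)$. By (d), $E$ would minimise in a thin neighbourhood of $\Sing(M)$, so $g\in\cT$.

(f) The width is continuous in $g$. By (e) and (T4) the limit is a sum of minimal hypersurfaces of total mass $W(g)$. By (c) there is only one, with multiplicity one.
\end{proof}

\section{Persistent singularities}\label{s4}

\begin{lem}\label{fort}
There is a residual set $\cU_0\subset\cU$ with the following property. Let $g\in\cU_0$, let $M=\partial^*E$ have least area, let $p\in\overline{M}$, and let $g_j\to g$. Then there are least area hypersurfaces $M_j=\partial^*E_j$ for $g_j$, and points $p_j$, with
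\[
E_j\to E,\qquad p_j\to p,\qquad \Theta_{M_j}(p_j)\to\Theta_M(p).
\]
If $E$ minimises away from $p$, we may also arrange the following. For each $s>0$ there is $v>0$ such that, for large $j$, the set $E_j$ minimises $\Per_{g_j}$ against changes of volume at most $v$ outside $B_s(p)$.
\end{lem}

\begin{proof}
In this proof, balls and volumes refer to a fixed metric. Let $\mathcal{F}(g)\subset L^1(N)\times N\times\mathbb{R}\times[0,1]^{\mathbb{N}}$ consist of the tuples $(E,p,\theta,(v_k))$ such that:
\begin{itemize}
\item $M=\partial^*E$ has least area, $p\in\overline{M}$ and $1\leq\theta\leq\Theta_M(p)$;
\item $\Per_g(E)\leq\Per_g(F)$ whenever $F\Delta E\subset\subset N\setminus\overline{B}_{1/k}(p)$ and $\Vol(F\Delta E)<v_k$.
\end{itemize}
We claim that if $g_j\to g$ in $\cU$, then any sequence of elements of $\mathcal{F}(g_j)$ subconverges to an element of $\mathcal{F}(g)$. For the first condition this follows from Proposition \ref{struct}(f) and upper semicontinuity of density.

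For the second, let $F$ be a competitor for the limit. Let $F_j$ equal $E_j$ in $B_\tau(p)$ and $F$ outside it, for a suitable $\tau$ slightly larger than $1/k$. Along a subsequence, $F_j$ is an admissible competitor for $E_j$ and $\Per_{g_j}(F_j)\to\Per_g(F)$. This proves the claim.

So $\mathcal{F}$ is upper semicontinuous with compact values. Let $\cU_0$ be its set of continuity points, which is residual by (T6). For $g\in\cU_0$, every element of $\mathcal{F}(g)$ is a limit of elements of $\mathcal{F}(g_j)$. Apply this with $\theta=\Theta_M(p)$, and with all $v_k>0$ if $E$ minimises away from $p$.
\end{proof}

For Sections \ref{s5} and \ref{s6} we fix $g\in\cU_0$, a least area hypersurface $M=\partial^*E$, and $p\in\Sing(M)$. Put $\theta=\Theta_M(p)>1$. With $D$, $\psi$ and $d$ as in the proof of Lemma \ref{nodesc}, set
\[
g_j=(1+\psi d/j)^{2/n}g ,
\]
and take $E_j$ and $p_j$ from Lemma \ref{fort}. We write $\Per$ for $\Per_g$ and $\Per_j$ for $\Per_{g_j}$. Note that $g_j=g$ near $p$.

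Since $M_j\to M$ and the densities converge, the monotonicity formula gives:
\begin{equation}\label{cone}
\begin{gathered}
\text{for any } \rho_j\to0, \text{ the rescalings of } M_j \text{ about } p_j \text{ by } \rho_j^{-1}\\
\text{subconverge to a cone of density }\theta.
\end{gathered}
\end{equation}

\begin{lem}\label{exch}
On every open set containing $\overline{D}$,
\begin{equation}\label{swap}
\Per(E\cap E_j)+\Per_j(E\cup E_j)\leq\Per(E)+\Per_j(E_j).
\end{equation}
Moreover, for large $j$, the hypersurfaces $M_j$ and $M$ share no open piece outside $\overline{D}$.
\end{lem}

\begin{proof}
We have $\Per_j(F)=\Per(F)+j^{-1}\int_{\partial^*F}\psi d$. The function $\psi d$ vanishes on $M$ and is non-negative in $E$. Hence
\[
\int_{\partial^*(E\cup E_j)}\psi d=\int_{M_j\setminus E}\psi d\leq\int_{M_j}\psi d ,
\]
and \eqref{swap} follows from \eqref{sub}.

Over a disc in $M$ slightly larger than $M\cap D$, the hypersurface $M_j$ is the graph of a small function $u_j$, measured along the outward normal. If the two shared an open piece, unique continuation would give $u_j=0$ outside $D$. But $-\mathcal{L}_ju_j=\psi/j\geq0$, where $\mathcal{L}_j$ is a linear elliptic operator close to the Jacobi operator. On a small disc the maximum principle gives $u_j\geq0$. The strong maximum principle then gives $u_j\equiv0$, contradicting $\psi\not\equiv0$.
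\end{proof}

\section{Regular tangent cones}\label{s5}

\begin{prop}\label{reg}
If $M$ has a regular tangent cone $\mathbf{C}$ at $p$, then $E$ does not minimise away from $p$.
\end{prop}

\begin{proof}
Suppose that it does. Write $|x|=\mathrm{dist}(x,p)$ and $A(a,b)=M\cap\{a\leq|x|\leq b\}$.

The cone $\mathbf{C}$ is stable. Its Jacobi fields are sums of terms $r^{\gamma_k^\pm}\varphi_k$ with real exponents, where the $\varphi_k$ are eigenfunctions on the link. A logarithmic term occurs if $\gamma_1^+=\gamma_1^-$. Since $\mathbf{C}$ is not flat, $\gamma_1^-\leq\gamma_1^+<0$. Fix $0<\kappa<\min\{1,-\gamma_1^+\}$ such that $-\kappa$ is not an exponent. Then the only Jacobi field on $\mathbf{C}$ bounded by a multiple of $r^{-\kappa}$ is zero.

\medskip
\emph{Step 1: a growth bound.} For a function $u$ on $M$ put $S(r)=r^\kappa\sup_{|x|=r}|u|$. There are $\Lambda>1$ and small $\eta,r_1>0$ with the following property. If $u$ defines a minimal graph over $A(r/\Lambda,\Lambda r)$, with $\Lambda r\leq r_1$ and $|u|/|x|+|\nabla u|\leq\eta$, then
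\begin{equation}\label{three}
S(r)\leq\tfrac12\sup_{[r/\Lambda,\Lambda r]}S .
\end{equation}
Otherwise, let $\Lambda\to\infty$ and $\eta,r_1\to0$. Rescaling, normalising and using (T5) would give a non-zero Jacobi field on $\mathbf{C}$ bounded by $2r^{-\kappa}$.

Let $\rho_j\geq0$ be the least radius such that $M_j$ is, in $\{\rho_j<|x|<r_1\}$, the graph of a function $u_j$ with $|u_j|/|x|+|\nabla u_j|\leq\eta$. Then $\rho_j\to0$. Put $r_2=r_1/4$, and let $m_j$ be the maximum over $[\rho_j,r_2]$ of the function $S$ associated with $u_j$. It is positive by Lemma \ref{exch}. By \eqref{three} it is attained in $[r_2/\Lambda,r_2]$, or else $\rho_j>0$ and it is attained in $[\rho_j,\Lambda\rho_j]$.

Suppose that the second case occurs infinitely often, and rescale about $p$ by $\rho_j^{-1}$. The singular points $p_j$ stay bounded, so by \eqref{cone} the limit is a cone with some vertex $y$. Outside a ball it is the graph over $\mathbf{C}$ of a function which is $O(r^{-\kappa})$. It must therefore be $\mathbf{C}+y$, with $y\cdot\nu\equiv0$ on $\mathbf{C}$. As $\mathbf{C}$ is regular, $y=0$. Allard's theorem now extends the graph below $\rho_j$, contrary to its definition.

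So for large $j$ the maximum is attained in $[r_2/\Lambda,r_2]$, and
\begin{equation}\label{tame}
|u_j|\leq m_j|x|^{-\kappa}\quad\text{on }A(\rho_j,r_2).
\end{equation}

\medskip
\emph{Step 2: exchange.} Fix a small $s>0$ and put $a_j(s)=\sup_{A(s,2s)}(|u_j|+s|\nabla u_j|)$. Let $\chi$ be a cut-off which vanishes near $|x|=s$, equals $1$ near $|x|=2s$, and has $|\nabla\chi|\leq C/s$. Define two sets:
\begin{itemize}
\item $F_j$ equals $E$ inside the annulus and $E\cap E_j$ outside it. Over $A(s,2s)$ it is bounded by the graph of $\chi\min\{u_j,0\}$.
\item $G_j$ equals $E_j$ inside the annulus and $E\cup E_j$ outside it. Over $A(s,2s)$ it is bounded by the graph of $u_j-\chi\min\{u_j,0\}$.
\end{itemize}
Since $M$ is minimal, these two graphs and the graph of $u_j$ each have area $\mathcal{H}^n(A(s,2s))+O(s^{n-2}a_j(s)^2)$. Applying \eqref{swap} in the outer region,
\[
\Per(F_j)+\Per_j(G_j)\leq\Per(E)+\Per_j(E_j)+Cs^{n-2}a_j(s)^2 ,
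\]
where $C$ is independent of $s$ and $j$ is large depending on $s$.

By Lemma \ref{fort}, $\Per_j(G_j)\geq\Per_j(E_j)$. Also, every small change of $F_j$ away from $p$ has perimeter at least $\Per(E)$. Hence no such change lowers $\Per(F_j)$ by more than $Cs^{n-2}a_j(s)^2$.

Write the minimal graph equation for $u_j$ as a linear divergence form equation $L_ju_j=0$. Here $L_j$ converges locally smoothly to the Jacobi operator $L$ of $M$. Let $\zeta$ be smooth and supported in the interior of $A(2s,r_1)$. The first variation of area at the graph of $\min\{u_j,0\}$ in the direction $\zeta$ is $-\int\min\{u_j,0\}\,L_j^*\zeta$, and the second variation is at most $C_\zeta$.

Vary by $\pm s^{(n-2)/2}a_j(s)\,\zeta$. Since $\int u_jL_j^*\zeta=0$, we obtain
\begin{equation}\label{crease}
\Big|\int_M|u_j|\,L_j^*\zeta\Big|\leq C_\zeta\, s^{(n-2)/2}a_j(s),
\end{equation}
with $C_\zeta$ independent of $s$.

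\medskip
\emph{Step 3: the limit.} First take $s=r_2/8$. Let $\zeta$ equal $\exp(-P/(3r_2-|x|))$ for $3s\leq|x|<3r_2$, and vanish for $|x|\geq3r_2$ and near $|x|\leq2s$. If the constant $P$ is large, then $L_j^*\zeta\geq\zeta$ on $A(3s,3r_2)$ for all large $j$. By \eqref{tame}, \eqref{crease} and interior estimates, $u_j/m_j$ is bounded in $L^1(A(3s,2r_2))$.

Thus $u_j/m_j$ subconverges smoothly to a Jacobi field $u$ on $M\cap B_{2r_2}(p)$. It is non-zero because $m_j$ is attained in $[r_2/\Lambda,r_2]$, and it satisfies $|u|\leq|x|^{-\kappa}$ near $p$.

Now fix any $\zeta$ compactly supported in $M\cap B_{2r_2}(p)$. Divide \eqref{crease} by $m_j$ and let $j\to\infty$. This gives $|\int|u|L\zeta|\leq C_\zeta s^{(n-2)/2-\kappa}$ for all small $s$. So $|u|$ is a Jacobi field, and it is positive by the strong maximum principle.

By Harnack's inequality, normalised rescalings of $|u|$ at $p$ subconverge to positive Jacobi fields on $\mathbf{C}$. These are non-negative combinations of $r^{\gamma_1^\pm}\varphi_1$. For a fixed $\kappa'\in(\kappa,-\gamma_1^+)$ and all small $r$ we therefore have
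\[
\sup_{|x|=r/2}|u|\geq2^{\kappa'}\sup_{|x|=r}|u| .
\]
This contradicts $|u|\leq|x|^{-\kappa}$.
\end{proof}

\section{Construction of paths at non-minimising singularities}\label{s6}

Throughout this section we assume, for a contradiction, that \emph{no tangent cone of $M$ at $p$ is area-minimising on either side}. Balls are centred at $p$, and we rescale in normal coordinates.

Let $\mathcal{K}$ be the compact set of blow-up limits of $E$ at $p$. By (T3) and (T4), each $K\in\mathcal{K}$ is a cone whose boundary is a stable minimal hypersurface of density $\theta$. Call a set $E'$ \emph{$\eta$-close at scale $r$} if
\[
\Vol((E'\Delta E)\cap B_{16r})\leq\eta r^{n+1}
\quad\text{and}\quad
\Per(E';B_{16r})\leq(\theta+\eta)\omega_n(16r)^n .
\]
As $\eta,r\to0$, the rescalings of such sets subconverge in $B_{16}$ to some $K\in\mathcal{K}$, both in $L^1$ and in the sense of perimeter measures.

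Competitors for $K$ can be transferred to any sequence $E'_i\to K$. Let $A\supset K$ agree with $K$ outside a closed ball, and put $A_i=E'_i\cup(A\cap B')$ for a suitable slightly larger ball $B'$. By \eqref{sub}, slicing and lower semicontinuity, along a subsequence
\begin{equation}\label{transfer}
A_i\to A,\qquad \limsup_i\big(\Per(A_i)-\Per(E'_i)\big)\leq\Per(A;B')-\Per(K;B').
\end{equation}
The same holds for subsets, by taking complements.

\subsection{Paths with an area drop at one scale}

Let $E'_r$ be the largest perimeter minimiser among supersets of $E'$ that agree with $E'$ outside $B_r$. By \eqref{sub} it is well defined, and $E'_{r/2}\subset E'_r$.

\begin{lem}\label{scale}
There is $c>0$ such that, for all sufficiently small $\eta$ and $r$, the following holds. If $E'$ is $\eta$-close at scale $r$, then $E'_r$ is joined to $E'_{r/2}$ by a path of sets agreeing with $E'$ outside $B_{2r}$, of height at most $\Per(E')-cr^n$.
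\end{lem}

\begin{proof}
Rescale so that $r=1$. There is $c_0>0$ such that
\[
\Per(E'_1)\leq\Per(E')-c_0,\qquad \Per(E'_{1/2})\leq\Per(E')-c_0
\]
for all small $\eta$ and $r$. Otherwise, by \eqref{transfer} and scaling, some $K\in\mathcal{K}$ would minimise among its supersets.

Suppose that the lemma fails along a sequence with $\eta,r\to0$, for a constant $c$ to be fixed below. We omit the index. Then $E'\to K$ and $E'_1\to A$, where $A\supset K$ agrees with $K$ outside $\overline{B}_1$ and has perimeter smaller by at least $c_0$.

For $\lambda\in(0,1]$, transfer the dilate $\lambda A$ to a set $A_\lambda\supset E'$ that agrees with $E'$ outside $B_{2\lambda}$. Put $X_\lambda=A_\lambda\cup E'_{1/2}$. Since $A_\lambda\cap E'_{1/2}$ competes with $E'_{1/2}$, \eqref{sub} gives
\[
\Per(X_\lambda)\leq\Per(A_\lambda)\leq\Per(E')-c_0\lambda^n+o(1).
\]
The sets $A_\lambda$ and $A_\lambda\cap E'_{1/2}$ agree outside $B_{2\lambda}$, so \eqref{sub} also gives
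\[
\Per(X_\lambda)\leq\Per(E'_{1/2})+\Per(A_\lambda;B_{3\lambda})\leq\Per(E')-c_0+C\lambda^n+o(1).
\]
Here $C$ depends only on $n$ and $\theta$. Choose $c>0$ with $\max\{c_0\lambda^n,\,c_0-C\lambda^n\}\geq3c$ for all $\lambda\in[0,1]$.

Take a fine partition $1=\lambda_0>\dots>\lambda_m>0$ with $\lambda_m$ small. Far along the sequence, consecutive members of the chain
\[
E'_1,\ X_{\lambda_0},\ \dots,\ X_{\lambda_m},\ E'_{1/2}
\]
are as close in $L^1$ as we wish, and all have perimeter at most $\Per(E')-2c$. By (T2) they are joined by a path of the required height, a contradiction.
\end{proof}

\subsection{Paths through all scales}

Fix $\Lambda=4(\theta+1)\omega_n16^n$.

\begin{prop}\label{almost}
For every sufficiently small $\eta>0$, and then every sufficiently small $r_0>0$, there are $v,C>0$ with the following property. Let $g'\in\cU$ be near $g$ and equal to $g$ on $B_{16r_0}$, and let $E'$ bound a least area hypersurface for $g'$. Let $0\leq\rho\leq r_0$, and let $F\subset E'$ satisfy $\Vol(E'\setminus F)\leq v$. Suppose that for all positive $r\in[\rho,r_0]$ the set $E'$ is $\eta$-close at scale $r$, and
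\[
\Vol((E'\setminus F)\cap B_{16r})\leq2\eta r^{n+1},\qquad \Per(F;B_{16r})\leq\Lambda r^n .
\]
Then
\[
\Per_{g'}(F)\geq\Per_{g'}(E')-C\rho^n .
\]
\end{prop}

\begin{proof}
We may assume $\rho>0$, and we measure perimeters in $g'$. Suppose that the conclusion fails, so that $\Per(F)<W(g')-C\rho^n$. Let $r_k=2^{-k}r_0$, and let $m$ be the last index with $r_m\geq\rho$. Put $\varepsilon=c/4$, with $c$ from Lemma \ref{scale}.

For $k\leq m$, choose $s_k\in(4r_k,8r_k)$ so that the slice of $E'\setminus F$ by $\partial B_{s_k}$ has area at most a constant times $\eta r_k^n$. Let $F_k$ equal $E'$ in $B_{s_k}$ and $F$ outside it. If $\eta$ and $r_0$ are small, then
\begin{equation}\label{Fk}
\Per(F_k)\leq\Per(F)+\varepsilon r_k^n .
\end{equation}
Indeed, as $\eta,r_0\to0$ the rescalings of $E'$ and $F$ have a common limit in $\mathcal{K}$. The perimeter measures of $E'$ converge, while those of $F$ are lower semicontinuous.

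Let $G_k$ be $F_k$ with $E'$ replaced by $E'_{r_k}$ in $B_{r_k}$. We join $N$ to $\emptyset$ in four stages.

\begin{itemize}
\item \emph{From $N$ to $E'_{r_0}$.} This set contains $E'$ and has smaller perimeter, so Proposition \ref{struct}(b) gives a path of height less than $W(g')$.

\item \emph{From $E'_{r_0}$ to $G_0$.} Change $E'$ into $F_0$ outside $B_{4r_0}$ using (T2). If $v$ is small, \eqref{Fk} bounds the height by $W(g')+(2\varepsilon-c)r_0^n$.

\item \emph{From $G_k$ to $G_{k+1}$, for $k<m$.} First follow the path of Lemma \ref{scale} in $B_{2r_k}$. Then change $F_k$ into $F_{k+1}$ in $B_{8r_k}\setminus B_{2r_k}$ using the local form of (T2). For small $\eta$ this second move costs at most $\varepsilon r_k^n$. The two regions are disjoint, so by \eqref{Fk} the height is at most $\Per(F)+(2\varepsilon-c)r_k^n$.

\item \emph{From $G_m$ to $\emptyset$.} Follow $G_m\setminus B_s$ for $0\leq s\leq s_m\leq16\rho$. For a suitable dimensional constant $C$ the height is at most $\Per(F)+C\rho^n<W(g')$. The last set is contained in $E'$, so Proposition \ref{struct}(b) joins it to $\emptyset$.
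\end{itemize}
The whole path has height less than $W(g')$, which is impossible.
\end{proof}

Our assumption on $p$ is symmetric in the two sides, so Proposition \ref{almost} also holds with $E$ replaced by $N\setminus E$.

\subsection{Rounding the creases}

\begin{prop}\label{nonmin}
Some tangent cone of $M$ at $p$ is area-minimising on one side.
\end{prop}

\begin{proof}
We continue with the contrary assumption and fix $\eta$ and $r_0$ as in Proposition \ref{almost}. By compactness of $\mathcal{K}$, we may take $\eta$ so small that any set within volume $\eta$ of some $K\in\mathcal{K}$ in $B_{16}$ has more than half the perimeter of $K$ there.

Taking $r_0$ small, monotonicity shows that $E$, and $E_j$ for large $j$, satisfy the perimeter condition for $\eta$-closeness at all scales $r\leq r_0$. Let $\rho_j$ be the least $\rho\geq\mathrm{dist}(p_j,p)$ such that $E_j$ is $\eta$-close at all positive scales in $[\rho,r_0]$. Then $\rho_j\to0$.

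\medskip
\emph{Step 1: rounding gains little.} Apply Proposition \ref{alm%
ost} to $N\setminus(E\cup E_j)\subset N\setminus E_j$. This gives
\[
\Per_j(E\cup E_j)\geq\Per_j(E_j)-C\rho_j^n .
\]
Now let $F\subset E\cap E_j$ be obtained by a small inward deformation in a ball which is small compared with its distance from $p$ and with $r_0$. The same proposition applies to $F\subset E$, and gives $\Per(F)\geq\Per(E)-C\rho_j^n$. Combining these with \eqref{swap},
\begin{equation}\label{gain}
\Per(E\cap E_j)-\Per(F)\leq2C\rho_j^n .
\end{equation}

On the other hand, consider two smooth boundaries which cross at an angle comparable to $\alpha$, with bounded geometry at scale $\ell$. Push their intersection inwards by $\tau\ell$ times a fixed bump function at that scale. This changes its perimeter by at most $(-c\alpha\tau+C\tau^2)\ell^n$. Choosing $\tau$ to be a small multiple of $\alpha$ gains at least
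\begin{equation}\label{round}
c\,\alpha^2\ell^n .
\end{equation}

If $\rho_j=0$ then $p_j=p$. By (T3), $M$ and $M_j$ have a common regular point near $p$. By \eqref{gain} they cannot cross transversally, so they share an open piece. This contradicts Lemma \ref{exch}. Hence $\rho_j>0$ for large $j$.

\medskip
\emph{Step 2: the blow-ups agree.} Rescale about $p$ by $\rho_j^{-1}$. Along a subsequence $E\to K\in\mathcal{K}$, $E_j\to K'$ and $p_j\to y$, with $|y|\leq1$. By \eqref{cone} and (T4), $M_j$ converges to a stable cone of density $\theta$ with vertex $y$. Its regular part is connected by (T3), so its multiplicity is constant.

We have $\Vol((K'\Delta K)\cap B_{16R})\leq\eta R^{n+1}$ for all $R\geq1$. By the choice of $\eta$, the multiplicity is therefore one and the cone is $\partial K'$. The convergence is smooth at regular points. So \eqref{gain} shows that rounding a crease of $K\cap K'$ as above gains at most $2C$, at any scale $R\geq1$. We claim that $K'=K$.

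Suppose first that the cones $\partial K$ and $\partial K'-y$ are different. They share their vertex, so by (T3) they share a regular point. By unique continuation they cross transversally at some point $z\neq0$. For large $R$, the boundaries $\partial K$ and $\partial K'$ then cross near $Rz$ at an angle bounded below. By \eqref{round} the gain is at least $cR^n$, a contradiction.

Hence $\partial K'=\partial K+y$, and $K'=K+y$ by $\eta$-closeness. Consider the Jacobi field $u=y\cdot\nu$, which is homogeneous of degree zero. If it changes sign, then by Hopf's lemma it has a non-degenerate zero $z$. The boundaries then cross near $Rz$ at an angle comparable to $R^{-1}$, and the gain is at least $cR^{n-2}$. This is again a contradiction.

If $u$ has one sign and is not identically zero, we may assume $u>0$. It solves $\Delta u+|A|^2u=0$ on the link, where $A$ is the second fundamental form. Testing with $\zeta^2/u$ gives $\int|A|^2\zeta^2\leq\int|\nabla\zeta|^2$. The singular set of the link has zero capacity, so $A\equiv0$. Then $\partial K$ is a hyperplane, contrary to our assumption.

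Thus $u\equiv0$, and $K'=K+y=K$.

\medskip
\emph{Step 3: conclusion.} Since $K'=K$, the volume inequality for $\eta$-closeness is strict at scale $\rho_j$ for large $j$. So $\rho_j=\mathrm{dist}(p_j,p)$ and $|y|=1$. Thus $K$ is also a cone with vertex $y$.

As $K$ does not minimise among its subsets, it has an inner competitor of smaller perimeter in an arbitrarily small ball about $y$. By \eqref{transfer} this yields $F\subset E$ with $\Per(F)<\Per(E)$, differing from $E$ only in a ball about $p_j$ whose radius is a small multiple of $\rho_j$. This contradicts Proposition \ref{almost} with $E'=E$ and $\rho=0$.
\end{proof}

\section{Proof of Theorems \ref{t1}, \ref{t2} \& \ref{t3}}\label{s7}

\subsection{Proof of Theorem \ref{t3}}

\begin{proof}
The statements about all $g\in\cU$ are contained in Proposition \ref{struct}. Let $g\in\cU_0$. Then (a) is Proposition \ref{nonmin}.

Let $p$ have a regular tangent cone. If $E$ had both descents in every ball about $p$, it would minimise away from $p$ by Proposition \ref{struct}(d). This contradicts Proposition \ref{reg}. So one of the two descents fails in some ball about $p$, and hence in all smaller ones. Lemma \ref{nodesc}, applied to $E$ or to $N\setminus E$, and Proposition \ref{glue} now give (b).

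If every singular point had a regular tangent cone, there would be finitely many by (T5). Applying (b) at each would give metrics in $\cT$ converging to $g$, which is impossible for $g\in\cU$. This proves (c).
\end{proof}

\subsection{Proof of Theorems \ref{t1} \& \ref{t2}}

\begin{proof}[Proof of Theorem \ref{t1}]
We first approximate the given metric by one that admits a minimal hypersurface $M$ satisfying (ii), and such that each point with a regular tangent cone either is locally minimising or has property (b) of Theorem \ref{t3}.

If $H_n(N;\mathbb{Z}_2)\neq0$, we keep the metric and take a component of a mass minimiser in a non-zero class. It is locally a minimising boundary. If $H_n(N;\mathbb{Z}_2)=0$, then $\cT\cup\cU_0$ is dense, and we use the definition of $\cT$ or Theorem \ref{t3}.

The points $p_1,p_2,\dots$ with regular tangent cones are isolated in $\Sing(M)$, so they are countable. Choose disjoint small balls $B_i$ about them, of radius at most $4^{-i}\min\{1,\mathrm{dist}(p_i,\Sing(M)\setminus\{p_i\})\}$. In each $B_i$ perform a surgery, given by Proposition \ref{known}(a) or Theorem \ref{t3}(b). Choose it to change the metric by at most $2^{-i}\varepsilon$ in $C^{k+i}$, and to at most double the area in $B_i$. Here $k$ and $\varepsilon$ are arbitrary.

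The resulting metric is smooth and $\varepsilon$-close in $C^k$. Let $y$ be a singular point outside the balls. The modified area in $B_r(y)$ is $o(r^n)$, so the tangent cones at $y$ are unchanged. Inside each $B_i$ the new hypersurface minimises near its singular set, so all its tangent cones there are area-minimising.

Repeat the procedure once more inside the balls $B_i$, now using only Proposition \ref{known}(a). This removes the remaining points with regular tangent cones and creates no new singularities. The final hypersurface satisfies (i) and (ii), and its singular set is closed and has dimension at most $n-7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Proposition \ref{known}(b), the complement of $\overline{\cG}$ is $\cU$. The first assertion then follows from Proposition \ref{struct}(a) and (e). For the second, take the point given by Theorem \ref{t3}(c), and at that point the tangent cone given by Theorem \ref{t3}(a). This cone has multiplicity one by (T3) and is not regular, so its link is singular.
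\end{proof}

\begin{thebibliography}{CGSST}

\bibitem[BMS]{BMS} C.~Bellettini and K.~Marshall-Stevens, \emph{On isolated singularities and generic regularity of min-max CMC hypersurfaces}, arXiv:2307.10388.

\bibitem[CGSST]{CGSST} R.~Caniato, M.~Gaudet, L.~Sarnataro, F.~Schulze and T.~Talipov, \emph{Generic existence of a smooth minimal hypersurface under positive Ricci curvature in dimensions 9, 10, and 11}, arXiv:2612.24833.

\bibitem[CLW]{CLW} A.~Carlotto, Y.~Li and Z.~Wang, \emph{Non-persistence of strongly isolated singularities, and geometric applications}, preprint (2024).

\bibitem[CLS]{CLS} O.~Chodosh, Y.~Liokumovich and L.~Spolaor, \emph{Singular behavior and generic regularity of min-max minimal hypersurfaces}, Ars Inven. Anal. (2022).

\bibitem[CMS]{CMS} O.~Chodosh, C.~Mantoulidis and F.~Schulze, \emph{Generic regularity for minimizing hypersurfaces in dimensions 9 and 10}, arXiv:2302.02253.

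\bibitem[CMSW]{CMSW} O.~Chodosh, C.~Mantoulidis, F.~Schulze and Z.~Wang, \emph{Generic regularity for minimizing hypersurfaces in dimension 11}, arXiv:2506.12852.

\bibitem[For]{Fort} M.~K.~Fort, Jr., \emph{Points of continuity of semi-continuous functions}, Publ. Math. Debrecen 2 (1951).

\bibitem[HS]{HS} R.~Hardt and L.~Simon, \emph{Area minimizing hypersurfaces with isolated singularities}, J. Reine Angew. Math. 362 (1985).

\bibitem[Ilm]{Ilm} T.~Ilmanen, \emph{A strong maximum principle for singular minimal hypersurfaces}, Calc. Var. Partial Differential Equations 4 (1996).

\bibitem[LW1]{LW1} Y.~Li and Z.~Wang, \emph{Generic regularity of minimal hypersurfaces in dimension 8}, arXiv:2012.05401.

\bibitem[LW2]{LW2} Y.~Li and Z.~Wang, \emph{Minimal hypersurfaces for generic metrics in dimension 8}, arXiv:2205.01047.

\bibitem[MR]{MR} L.~Mazet and H.~Rosenberg, \emph{Minimal hypersurfaces of least area}, J. Differential Geom. 106 (2017).

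\bibitem[MY]{MY} W.~H.~Meeks and S.-T.~Yau, \emph{The classical Plateau problem and the topology of three-dimensional manifolds}, Topology 21 (1982).

\bibitem[Pit]{Pitts} J.~Pitts, \emph{Existence and regularity of minimal surfaces on Riemannian manifolds}, Princeton University Press, 1981.

\bibitem[SS]{SS} R.~Schoen and L.~Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. 34 (1981).

\bibitem[Sim]{Simon} L.~Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).

\bibitem[Sma]{Smale} N.~Smale, \emph{Generic regularity of homologically area minimizing hypersurfaces in eight dimensional manifolds}, Comm. Anal. Geom. 1 (1993).

\bibitem[SW]{SW} B.~Solomon and B.~White, \emph{A strong maximum principle for varifolds that are stationary with respect to even parametric elliptic functionals}, Indiana Univ. Math. J. 38 (1989).

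\bibitem[Son]{Song} A.~Song, \emph{Embeddedness of least area minimal hypersurfaces}, J. Differential Geom. 110 (2018).

\bibitem[Wan]{Wang} Z.~Wang, \emph{Deformations of singular minimal hypersurfaces I, isolated singularities}, arXiv:2011.00548.

\end{thebibliography}

\end{document}
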